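# Tighter Limits on Neutrino–Electron Non-Standard Interactions from the LEP Search for Gravitons

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that the LEP search for graviton emission, $e^+e^-\to\gamma G$, also constrains contact non-standard interactions of neutrinos with electrons. For four extra dimensions, the photon spectra of the two signals differ by a factor with a kinematic upper bound. The combined ALEPH, DELPHI and L3 limit can therefore be transferred without a detector simulation. With vanishing diagonal couplings we find $\sum_{\alpha<\beta}(|\varepsilon^L_{\alpha\beta}|^2+|\varepsilon^R_{\alpha\beta}|^2)\le0.017$ at 95% C.L. This gives $|\varepsilon^{L,R}_{e\tau}|\le0.13$, stronger than the existing scattering and collider limits. An estimate of the interference terms gives $-0.13\le\varepsilon^R_{\tau\tau}\le0.32$. We also bound the $\nu_\tau$ couplings with all eighteen parameters free.

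## 1 Introduction

Non-standard (NS) interactions with matter can distort the interpretation of neutrino oscillation data, so independent limits on them are valuable. Those involving $\nu_\tau$ are the hardest to obtain. Berezhiani and Rossi [1] observed that $e^+e^-\to\nu\bar\nu\gamma$ tests the couplings of every neutrino flavour to the electron. From the accuracy of the total cross section at LEP they derived bounds of order $0.5$, taking one pair of couplings at a time. They also suggested that removing the radiative return to the $Z$ could raise the sensitivity.

LEP data were later analysed by DELPHI [2] and in refs. [3–6]. The collider limits quoted today come from total cross sections [4], with a 10% theoretical error added to each measurement. The photon spectrum has been used for other invisible particles: dark matter in ref. [7], with DELPHI data, and right-handed neutrinos in ref. [8], with L3 data.

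In this paper we point out that a spectral analysis suited to NS interactions was already performed by the experiments, for a different purpose. ALEPH, DELPHI and L3 searched for Kaluza–Klein gravitons in single-photon events [9, 2, 10], and their results were combined [11]. Recasting single-photon limits is common practice, but to our knowledge this one has not been applied to neutrino couplings. It lowers the allowed NS rate by a factor of three with respect to ref. [4].

Sec. 2 fixes the notation and Sec. 3 collects the existing limits. In Sec. 4 we derive the relation between the two signals and the resulting bounds. Sec. 5 summarises the results.

## 2 Non-standard neutrino–electron couplings

We consider
$$-\mathcal L_{\rm NS}=2\sqrt2G_F\sum_{P=L,R}\sum_{\alpha,\beta}\varepsilon^P_{\alpha\beta}\,(\bar\nu_\alpha\gamma^\mu P_L\nu_\beta)(\bar e\gamma_\mu P_Pe).\tag{1}$$
The Hermitian matrices $\varepsilon^L$ and $\varepsilon^R$ contain eighteen real parameters. The vector and axial couplings are $\varepsilon^{V,A}=\varepsilon^L\pm\varepsilon^R$. As in ref. [1], we treat eq. (1) at tree level and assume that it is point-like at LEP energies.

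For the Standard Model (SM) we use $g_L=-0.269$, $g_R=0.231$, $M_Z=91.19$ GeV, $M_W=80.37$ GeV and $G_F^2=136.04\ {\rm TeV}^{-4}$. It is convenient to define
$$q^P_\alpha=\sum_\beta|\varepsilon^P_{\beta\alpha}|^2,\qquad Q=\sum_{P,\alpha}q^P_\alpha,\qquad T=g_L\,{\rm tr}\,\varepsilon^L+g_R\,{\rm tr}\,\varepsilon^R.\tag{2}$$
Each off-diagonal coupling appears twice in $Q$.

In $\nu_\alpha e$ scattering, summed over final flavours, the squared chiral couplings are shifted by
$$\Delta^P_\alpha=q^P_\alpha+2\left(g_P+\delta_{PL}\delta_{\alpha e}\right)\varepsilon^P_{\alpha\alpha}.\tag{3}$$

## 3 Present laboratory limits

Recent compilations are given in refs. [12, 13]. The following limits are at 90% C.L., for one coupling at a time.

The fit to LEP and scattering data in ref. [4] gives
$$-0.25<\varepsilon^R_{\tau\tau}<0.43,\qquad-0.46<\varepsilon^L_{\tau\tau}<0.24,\qquad|\varepsilon^L_{e\tau}|<0.33.\tag{4}$$
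TEXONO finds $|\varepsilon^R_{e\tau}|<0.19$ [14], and the Borexino spectrum gives $-0.26<\varepsilon^L_{e\tau}<0.23$ [15]. Solar and KamLAND data give $-0.12<\varepsilon^L_{\tau\tau}<0.06$ and $-0.98<\varepsilon^R_{\tau\tau}<0.23$ [12, 16].

Matter effects in oscillations provide further limits [17], which for several flavour combinations are much stronger. They test only $\varepsilon^V$, added to the corresponding quark couplings. They therefore leave $\varepsilon^A$ free, and quark couplings can compensate them. The bounds below concern the electron couplings alone.

We shall need two scattering measurements. LSND [18] finds $\sigma_{\nu_ee}=(10.1\pm1.5)\times10^{-45}\,{\rm cm}^2\,(E_\nu/{\rm MeV})$. Dividing by $2G_F^2m_eE_\nu/\pi$ gives $0.586\pm0.087$, while the SM gives $(1+g_L)^2+g_R^2/3=0.552$.

CHARM II [19] finds $g_V=-0.035\pm0.017$ and $g_A=-0.503\pm0.017$. Thus $(g_V^2+g_A^2)/2=0.1271\pm0.009$, while $g_L^2+g_R^2=0.1257$. Taking the published treatment of the minority flavours in each beam at face value, we have
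$$\Delta^L_e+\tfrac13\Delta^R_e=0.034\pm0.087,\qquad\Delta^L_\mu+\Delta^R_\mu=0.0014\pm0.009.\tag{5}$$

## 4 The relevance of the search for $e^+e^-\to\gamma G$

### 4.1 The two photon spectra

Let $x=2E_\gamma/\sqrt s$ and $y=\cos\theta_\gamma$. The recoil mass $m$ and the photon transverse momentum $k_T$ satisfy
$$m^2=s(1-x),\qquad4k_T^2=s\,x^2(1-y^2).$$

For a single contact amplitude of unit strength, the photon comes from the electron line. Integrating over the neutrino momenta leaves the polarisation sum of a vector particle of mass $m$. The spectrum is then given exactly, at tree level and for $m_e\to0$, by the well-known formula [20]
$$\frac{d\sigma_c}{dx\,dy}=\frac{G_F^2m^2}{6\pi}\,\frac{\alpha}{2\pi}\,\frac{A(x,y)}{x(1-y^2)},\qquad A=(2-x)^2+x^2y^2.\tag{6}$$

Exchange of the $Z$ has the same spinor structure. It replaces $\varepsilon^P_{\alpha\beta}$ by $\varepsilon^P_{\alpha\beta}+g_P\delta_{\alpha\beta}\chi$, where
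$$\chi=\frac{M_Z^2}{M_Z^2-m^2-iM_Z\Gamma_Z}.$$
Exchange of the $W$ contributes only for $P=L$ and $\alpha=\beta=e$. Different flavours and chiralities do not interfere. The excess over the SM is therefore
$$d\sigma_{\rm NS}=\left[\,Q+2T\,{\rm Re}\,\chi+2\,\varepsilon^L_{ee}\,w\,\right]d\sigma_c.\tag{7}$$
Here $2w\,d\sigma_c$ denotes the interference of the unit contact amplitude with the $W$ diagrams. The explicit form of $w$ is needed only in Sec. 4.3.

For $n$ flat extra dimensions, put $a_n=M_D^{-(n+2)}$ and let $S_{n-1}=2\pi^{n/2}/\Gamma(n/2)$. The graviton spectrum of Giudice, Rattazzi and Wells [21], on which the LEP limits are based, is
$$\frac{d\sigma_n}{dx\,dy}=a_n\,\frac{\alpha S_{n-1}}{32}\,s^{n/2}\,\frac{(1-x)^{n/2-1}B(x,y)}{x(1-y^2)},\tag{8}$$
$$B=(2-x)^2(1-x+x^2)-3x^2y^2(1-x)-x^4y^4.$$

The polynomial $B$ factorises:
$$B=A\,\left[\,1-x+x^2(1-y^2)\,\right].\tag{9}$$
The terms of order $y^0$ and $y^4$ agree by inspection. The coefficient of $x^2y^2$ on the right is $(1-x+x^2)-(2-x)^2=-3(1-x)$, as required.

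The bracket in eq. (9) equals $(m^2+4k_T^2)/s$. Dividing eq. (8) by eq. (6), we find
$$d\sigma_n=a_n\,\frac{3\pi^2S_{n-1}}{8G_F^2}\;m^{n-4}\,(m^2+4k_T^2)\;d\sigma_c.\tag{10}$$
The case $n=4$, with $S_3=2\pi^2$, is the useful one:
$$d\sigma_4=a_4\,\frac{3\pi^4}{4G_F^2}\,(m^2+4k_T^2)\,d\sigma_c,\qquad m^2+4k_T^2\le s(1-x+x^2)\le s.\tag{11}$$

Thus the ratio of the graviton spectrum to the contact spectrum is bounded over the whole phase space. This remains true after additional collinear radiation from the beams. At leading logarithmic order such radiation is the same for both signals. It only lowers the collision energy and boosts the event along the beam, and both $m$ and $k_T$ are invariant under that boost.

### 4.2 What the graviton search measures

The combination of ALEPH, DELPHI and L3 uses data up to $\sqrt{s_{\max}}=209.2$ GeV. Its 95% C.L. limits are [11]
$$M_D>1.60,\ 1.20,\ 0.94,\ 0.77,\ 0.66\ {\rm TeV}\qquad\text{for }n=2,\dots,6.\tag{12}$$
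In particular, $a_4\le a_{95}=1.45\ {\rm TeV}^{-6}$.

Let $i$ label the bins of all three experiments. Denote the observed counts by $N_i$, the SM expectation by $b_i$ and the graviton signal by $a_4\gamma_i$. The derivative of the Poisson log-likelihood at $a_4=0$ is $\sum_i(\gamma_i/b_i)(N_i-b_i)$. The samples contain hundreds of events, and the limit corresponds to an excess of several per cent. We therefore work in the Gaussian regime, where the fitted value is
$$\hat a=\sum_iu_i\,(N_i-b_i),\qquad u_i\ge0,\qquad\sum_iu_i\gamma_i=1.\tag{13}$$

For a statistical fit, $u_i\propto\gamma_i/b_i$. We use only the two properties displayed in eq. (13). They also hold for a counting analysis and for any weighted average of independent experiments. We assume that the treatment of systematic errors does not spoil them, and return to this point in Sec. 4.3.

A Bayesian or ${\rm CL}_s$ limit obeys $a_{95}\ge\hat a+1.645\,\sigma_{\hat a}$. Hence $a_{95}$ is a 95% C.L. upper bound on the expectation value $E[\hat a]$, whatever small signal is actually present.

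The detector sees only the photon, so its response is the same for the two signals. Let $K_i\ge0$ be the function on the Born phase space that gives the contribution to bin $i$. It includes luminosity, beam radiation, cuts, efficiency and resolution. Put $U=\sum_iu_iK_i\ge0$. Then
$$\int U\,\frac{d\sigma_4}{a_4}=1,\qquad E[\hat a]=\int U\,d\sigma_{\rm NS}.\tag{14}$$

Write $\langle\cdots\rangle$ for the average with the positive measure $U\,d\sigma_c$. Inserting eqs. (7) and (11) in eq. (14) and taking the ratio gives
$$X\equiv Q-2dT+2\omega\,\varepsilon^L_{ee}=\frac{3\pi^4}{4G_F^2}\,\langle m^2+4k_T^2\rangle\;E[\hat a],\tag{15}$$
where $d=-\langle{\rm Re}\,\chi\rangle$ and $\omega=\langle w\rangle$.

By eq. (11), the average in eq. (15) is positive and at most $s_{\max}$. Therefore
$$\boxed{\;X\le\frac{3\pi^4s_{\max}}{4G_F^2}\,a_{95}=0.0235\times1.45=0.034\quad(95\%\ {\rm C.L.})\;}\tag{16}$$
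This is our main result. It constrains a single function of the couplings, so its confidence level does not depend on how many couplings are varied.

On the sixteen-dimensional subspace $T=\varepsilon^L_{ee}=0$, the constants $d$ and $\omega$ drop out. There $Q\le0.034$, and no information on the detectors is needed. In particular, for arbitrary complex flavour-changing couplings and vanishing diagonal ones,
$$\sum_{\alpha<\beta}\left(|\varepsilon^L_{\alpha\beta}|^2+|\varepsilon^R_{\alpha\beta}|^2\right)\le0.017.\tag{17}$$
It follows that
$$|\varepsilon^{L,R}_{\alpha\beta}|\le0.13,\qquad|\varepsilon^{V,A}_{\alpha\beta}|\le0.18\qquad(\alpha\ne\beta).\tag{18}$$

The combination [11] is a working-group report. The journal result of L3 alone, $M_D>0.91$ TeV for $n=4$ [10], gives $X\le0.041$ and $|\varepsilon^{L,R}_{\alpha\beta}|\le0.144$.

The argument applies equally to a light Dirac fermion $\psi$ coupled through $(\bar\psi\gamma^\mu\psi)(\bar e\gamma_\mu e)/\Lambda^2$, or through the axial analogue. Its four chiral amplitudes give $Q=1/(2G_F^2\Lambda^4)$, and so $\Lambda>570$ GeV. The limit in current use is about 480 GeV [7].

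### 4.3 The flavour-diagonal couplings

For general diagonal couplings we need $d$ and $\omega$. These depend on the weights $U$, which we have to estimate. Unlike eqs. (16)–(18), the numerical bounds in the rest of this section rely on that estimate.

We use the radiator approximation for the $W$ diagrams, as in ref. [1]. With $z=m^2/M_W^2$, define
$$w_k=\int_0^1\frac{3(1-t)^2\,dt}{(1+zt)^k}.$$
Then
$$w=w_1=\frac3z\left[\Big(1+\frac1z\Big)^2\ln(1+z)-\frac1z-\frac32\right],$$
and the SM cross section for $e^+e^-\to\nu\bar\nu$ at energy $m$ is
$$\sigma_0=\frac{G_F^2m^2}{6\pi}\left[3(g_L^2+g_R^2)|\chi|^2+2g_Lw_1\,{\rm Re}\,\chi+w_2\right].$$

Take $u_i\propto\gamma_i/b_i$, central photons, and a constant efficiency above a threshold $x_0$. The averaging measure is then proportional to $f(x)\,dx/x$, with
$$f=(1-x)^2\,(1-x+x^2)\left(1-\frac x2\right)^2\frac{42.3\ {\rm pb}}{\sigma_0}.\tag{19}$$

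Table 1 evaluates it at the mean energy $\sqrt s=198$ GeV. The weight of a bin $(x_1,x_2)$ is $p=f(x)\ln(x_2/x_1)$. The region $x>0.7$, which contains the $Z$ peak, carries less than 1% of the weight and is omitted.

| bin | $x$ | $\sigma_0$ (pb) | $p$ | $-{\rm Re}\,\chi$ | $w$ |
|---|---|---|---|---|---|
| 0.025–0.1 | 0.05 | 42.3 | 1.133 | 0.287 | 0.499 |
| 0.1–0.2 | 0.15 | 42.4 | 0.373 | 0.333 | 0.522 |
| 0.2–0.3 | 0.25 | 42.8 | 0.140 | 0.394 | 0.547 |
| 0.3–0.4 | 0.35 | 43.8 | 0.062 | 0.484 | 0.576 |
| 0.4–0.5 | 0.45 | 46.4 | 0.028 | 0.628 | 0.610 |
| 0.5–0.6 | 0.55 | 52.9 | 0.012 | 0.891 | 0.650 |
| 0.6–0.7 | 0.65 | 76.4 | 0.004 | 1.53 | 0.697 |

*Table 1: Weights and interference functions.*

The threshold $x_0=0.025$ gives $(d,\omega)=(0.325,\,0.514)$. The threshold $x_0=0.1$ gives $(0.394,\,0.541)$.

The published limits show that these two choices bracket the actual weights. By eq. (10), the statistical error on $a_n$ scales as $S_{n-1}^{-1}\langle m^{2n-4}\rangle_2^{-1/2}$. Here $\langle\cdots\rangle_2$ uses the $n=2$ weights $p\,(1-x+x^2)/(1-x)^2$. Taking the limits (12) to be proportional to the errors, the entries for $n=2$ and $n=6$ give
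$$\langle m^8\rangle_2^{1/8}\simeq\left(\frac{\pi^2}{2}\,\frac{1.60^4}{0.66^8}\right)^{-1/4}{\rm TeV}=183\ {\rm GeV}.$$
Table 1 gives 186 GeV and 174 GeV for the two thresholds.

An additional collinear photon lowers the mass of the neutrino pair. Let $r=M_Z^2/m^2$ and $\beta=(2\alpha/\pi)[\ln(s/m_e^2)-1]=0.115$. For a soft tagged photon, the relative change of $d$ is
$$\frac\beta2\,{\rm P}\!\!\int_0^1\frac{\zeta(1+\zeta^2)}{\zeta-r}\,d\zeta=\frac\beta2\left[\frac43+\frac r2+r^2+r(1+r^2)\ln\frac{1-r}r\right]\simeq0.10$$
for $r\simeq0.25$. The slowly varying function $w$ rises by about 2%. The radiator form of $w$ is exact in the soft and collinear limits, and we allow 8% for its error elsewhere. We thus adopt
$$0.30\le d\le0.46,\qquad0.47\le\omega\le0.60,\tag{20}$$
and quote the weakest bound over these ranges.

For a single coupling $\varepsilon^P_{\tau\tau}$, eq. (16) reads
$$(\varepsilon^P_{\tau\tau}-d\,g_P)^2\le0.034+d^2g_P^2.$$
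For a purely axial coupling it reads $(\varepsilon^A_{\tau\tau})^2+d\,\varepsilon^A_{\tau\tau}\le0.068$, whence
$$-0.58\le\varepsilon^A_{\tau\tau}\le0.15.\tag{21}$$
For $\varepsilon^L_{ee}$ it reads $(\varepsilon^L_{ee})^2+2\kappa\,\varepsilon^L_{ee}\le0.034$, with $\kappa=\omega-d\,g_L\ge0.55$.

Table 2 lists the results. A one-sided 95% limit on $X$ corresponds to the upper edge of the two-sided 90% interval customary in this field, so the comparison does not favour us.

| coupling | this work | previous, accelerator or reactor | previous, solar |
|---|---|---|---|
| $\lvert\varepsilon^L_{e\tau}\rvert$ | $\le0.13$ | $<0.33$ [4] | $<0.26$ [15] |
| $\lvert\varepsilon^R_{e\tau}\rvert$ | $\le0.13$ | $<0.19$ [14] | $<0.35$ [15] |
| $\varepsilon^R_{\tau\tau}$ | $[-0.13,\,0.32]$ | $[-0.25,\,0.43]$ [4] | $[-0.98,\,0.23]$ [12] |
| $\varepsilon^L_{\tau\tau}$ | $[-0.35,\,0.12]$ | $[-0.46,\,0.24]$ [4] | $[-0.12,\,0.06]$ [16] |
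| $\varepsilon^L_{ee}$ | $\le0.030$ | $<0.08$ [4] | $\lesssim0.03$ [13] |

*Table 2: Limits for one coupling at a time. The first two rows do not use eq. (20).*

The endpoints of an interval in $\varepsilon^P_{\tau\tau}$ have product $-X_{\max}$. Both such intervals in eq. (4) correspond to $X_{\max}\simeq0.11$, three times the value in eq. (16).

Two checks indicate how much margin eq. (16) contains.

First, Table 1 gives $\langle m^2+4k_T^2\rangle$ between $(181\ {\rm GeV})^2$ and $(189\ {\rm GeV})^2$. The value $s_{\max}$ that we used is at least 20% larger. This leaves room for non-logarithmic QED corrections, which differ between the two signals. It also leaves room for a fitted background normalisation, which could make the weights slightly negative near the $Z$ peak, where the signal is small.

Second, one can count events roughly. L3 expects about 460 events with $m>170$ GeV and about 220 with $145<m<170$ GeV [10]. For central photons, eq. (6) and the tabulated efficiencies give about $1.8\,Q$ and $1.1\,Q$ extra events per SM event in these two ranges. The statistical error on $Q$ is then about $0.024$, and the expected limit is about $0.046$. This is somewhat weaker than the value $0.041$ obtained above from the full L3 fit. For this reason we do not use the 20% margin to tighten the bound.

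### 4.4 Releasing all the couplings

The linear terms in $X$ can hide a large $Q$, above all for negative $\varepsilon^L_{ee}$. The scattering data of Sec. 3 remove this possibility. Put $\lambda=\kappa/(1+g_L)$, so that $0.75\le\lambda\le0.99$ by eq. (20), and define
$$Y=X+d\,(\Delta^L_\mu+\Delta^R_\mu)-\lambda\left(\Delta^L_e+\tfrac13\Delta^R_e\right).$$

By eq. (3), the terms linear in $\varepsilon^L_{ee}$ and $\varepsilon^{L,R}_{\mu\mu}$ cancel. We are left with the identity
$$\begin{aligned}Y={}&(1-\lambda)\,q^L_e+(1+d)\,(q^L_\mu+q^R_\mu)\\&+\Big(1-\frac\lambda3\Big)q^R_e-2\Big(d+\frac\lambda3\Big)g_R\,\varepsilon^R_{ee}+\sum_P\left(q^P_\tau-2d\,g_P\,\varepsilon^P_{\tau\tau}\right).\end{aligned}\tag{22}$$
Its quadratic part is positive definite, because $\lambda<1$.

The three measurements are independent. Adding the LEP limit linearly to the scattering limit overestimates the combined Gaussian error. Eqs. (5) and (16) therefore give, at 95% C.L.,
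$$Y\le0.034+0.0014\,d-0.034\,\lambda+1.645\sqrt{(0.087\lambda)^2+(0.009\,d)^2}\le0.143.$$

Completing the squares in $\varepsilon^R_{ee}$ and $\varepsilon^P_{\tau\tau}$ adds to the right-hand side
$$\frac{(d+\lambda/3)^2g_R^2}{1-\lambda/3}+d^2(g_L^2+g_R^2)\le0.050+0.027.$$
All these terms are largest at $d=0.46$, $\lambda=0.99$. Dropping non-negative terms on the left, we obtain
$$\sum_P\left[(\varepsilon^P_{\tau\tau}-d\,g_P)^2+|\varepsilon^P_{e\tau}|^2+|\varepsilon^P_{\mu\tau}|^2\right]+\frac23|\varepsilon^R_{e\tau}|^2\le0.22.\tag{23}$$

Hence, with all eighteen parameters free, the following bounds hold simultaneously:
$$-0.60\le\varepsilon^L_{\tau\tau}\le0.39,\qquad-0.40\le\varepsilon^R_{\tau\tau}\le0.58,\qquad|\varepsilon^L_{e\tau}|\le0.47,\qquad|\varepsilon^R_{e\tau}|\le0.37.\tag{24}$$

They are dominated by the LSND error. The diagonal ranges are similar to those found in ref. [1] with two free parameters and in ref. [4] with six. They now allow for arbitrary cancellations and phases, and they use no oscillation data.

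## 5 Conclusions

The graviton and contact single-photon spectra are related by eq. (10). For four extra dimensions their ratio is bounded, and the LEP limit on $M_D$ becomes the limit (16) on neutrino–electron NS interactions. The allowed NS rate is three times smaller than in the standard LEP analysis.

The bounds $|\varepsilon^{L,R}_{e\tau}|\le0.13$ improve on the best scattering limits by factors of about 2 and 1.5. They hold for all flavour-changing couplings at once, they need no model of the detectors, and they also cover the axial couplings that matter effects cannot test. With the estimate (20), the collider intervals for $\varepsilon^{L,R}_{\tau\tau}$ shrink by a third, and the lower limit on $\varepsilon^R_{\tau\tau}$ moves from $-0.25$ to $-0.13$. Solar data remain stronger for $\varepsilon^L_{\tau\tau}$ and for positive $\varepsilon^R_{\tau\tau}$, and we do not improve the limits on the $\nu_\mu$ couplings.

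All the results assume a point-like interaction at $\sqrt s\simeq200$ GeV, and they do not apply to light mediators. Access to the bin weights of the LEP fits would fix $d$ and $\omega$ and replace the inequality (16) by a measurement of $X$.

## References

[1] Z. Berezhiani and A. Rossi, Phys. Lett. B 535 (2002) 207 [hep-ph/0111137].

[2] DELPHI Collaboration, Eur. Phys. J. C 38 (2005) 395 [hep-ex/0406019].

[3] M. Hirsch, E. Nardi and D. Restrepo, Phys. Rev. D 67 (2003) 033005 [hep-ph/0210137].

[4] J. Barranco, O. G. Miranda, C. A. Moura and J. W. F. Valle, Phys. Rev. D 77 (2008) 093014 [arXiv:0711.0698].

[5] D. V. Forero and M. M. Guzzo, Phys. Rev. D 84 (2011) 013002.

[6] F. J. Escrihuela, L. J. Flores, O. G. Miranda and J. Rendón, arXiv:2105.06484.

[7] P. J. Fox, R. Harnik, J. Kopp and Y. Tsai, Phys. Rev. D 84 (2011) 014028 [arXiv:1103.0240].

[8] A. Biekötter, M. Chala and M. Spannowsky, arXiv:2007.00673.

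[9] ALEPH Collaboration, Eur. Phys. J. C 28 (2003) 1.

[10] L3 Collaboration, Phys. Lett. B 587 (2004) 16 [hep-ex/0402002].

[11] LEP Exotica Working Group, note 2004-03. The limits are reproduced in Table 1 of S. Ask, hep-ex/0410004.

[12] J. Froustey, S. Gariazzo, J. Moncho, S. Pastor and O. Pisanti, arXiv:2602.23915, Table 1.

[13] Borexino Collaboration, JHEP 02 (2020) 038 [arXiv:1905.03512]; arXiv:2602.08685.

[14] TEXONO Collaboration, Phys. Rev. D 82 (2010) 033004.

[15] P. Coloma et al., JHEP 07 (2022) 138 [arXiv:2204.03011].

[16] A. Bolaños et al., Phys. Rev. D 79 (2009) 113012.

[17] P. Coloma, M. C. Gonzalez-Garcia, M. Maltoni, J. P. Pinheiro and S. Urrea, JHEP 08 (2023) 032 [arXiv:2305.07698].

[18] LSND Collaboration, Phys. Rev. D 63 (2001) 112001.

[19] CHARM II Collaboration, Phys. Lett. B 335 (1994) 246.

[20] G. Bonneau and F. Martin, Nucl. Phys. B 27 (1971) 381; O. Nicrosini and L. Trentadue, Nucl. Phys. B 318 (1989) 1.

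[21] G. F. Giudice, R. Rattazzi and J. D. Wells, Nucl. Phys. B 544 (1999) 3.
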